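\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\IS}{\mathsf{I}\Sigma_2}
\newcommand{\PCA}{\Pi^1_1\text{-}\mathsf{CA}_0}
\newcommand{\PPCA}{\Pi^1_2\text{-}\mathsf{CA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\src}{\mathsf{src}}
\newcommand{\tgt}{\mathsf{tgt}}
\newcommand{\ask}{\mathsf{ask}}
\newcommand{\quit}{\mathsf{quit}}
\newcommand{\srv}{\mathsf{srv}}
\newcommand{\iter}{\mathsf{it}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\case}{\mathsf{case}}
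\newcommand{\Red}{\mathrm{Red}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\step}{\rightsquigarrow}

\title[The Computational Strength of Circular Proofs]{Measuring progress: The Computational Strength of Additive and Strictly Positive Circular Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Circular proofs with least and greatest fixed points can be read as programs, whose termination is guaranteed by a global condition on infinite branches. The functions they compute are known for intuitionistic logic with arbitrary positive fixed points. The corresponding problem has remained open for the additive calculus of Santocanale and Fortier, which presents the arrows of the free $\mu$-bicomplete category.

We show that this calculus defines exactly the multiply recursive functions, that is, the provably recursive functions of $\IS$. We also show that, when contexts and implication are added but fixed points are kept strictly positive, one obtains exactly the provably recursive functions of $\PCA$. Both upper bounds adapt the method of external progressivity and reducibility candidates of Curzi and Leigh.
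\end{abstract}

\maketitle

\section{Introduction}

A traditional way of measuring a proof system is to ask which functions its proofs compute. G\"odel's system $\mathsf T$ defines the provably recursive functions of Peano arithmetic, and Girard's system $\mathsf F$ those of second-order arithmetic. In both cases the upper bound can be read off a normalisation proof: for any single term, the reducibility argument can be carried out in the corresponding theory.

The same question arises for \emph{circular} proofs, which are finite graphs rather than finite trees. They replace induction and coinduction rules by cycles, and are sound only if they satisfy a \emph{progressivity} condition on their infinite branches \cite{San02a,BS11,BDS16}. Read as programs, they are systems of recursive equations, with progressivity as the termination criterion.

One of the first such calculi is due to Santocanale \cite{San02a}. It is purely \emph{additive}: formulas are built from sums, products and nested fixed points, and sequents have one formula on each side. Fortier and Santocanale \cite{FS13} added the cut rule, proved cut elimination, and showed that the resulting proofs denote precisely the arrows of the free $\mu$-bicomplete category \cite{San02b}. In the category of sets, these are the functions that can be built from finite products, finite sums, initial algebras and final coalgebras.

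Which functions are these? This is the problem of the \emph{expressive power of circular proofs}, the subject of Fortier's thesis \cite{For14}. All primitive recursive functions are definable (see \cite{PR89,For14}), and Fortier showed that the cut elimination procedure generates strictly more infinite trees than higher-order pushdown automata. To our knowledge no characterisation has been given. The best upper bound we know of comes from a much larger system. Curzi and Das \cite{CD23} proved that intuitionistic logic with \emph{positive} fixed points, finitary or circular, represents the provably recursive functions of $\PPCA$. Their theorem also leaves open the strength of the \emph{strictly positive} fragment, in which a bound variable never occurs to the left of an implication. This is the restriction usually imposed by proof assistants.

This paper determines the strength of both systems. For functions $\Nat\to\Nat$ we prove the following.
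\begin{itemize}
\item The functions definable by additive circular proofs are exactly the multiply recursive functions (Theorem~\ref{thm:additive}). The definable infinite trees are exactly those with a multiply recursive labelling (Corollary~\ref{cor:trees}).
\item The functions definable by strictly positive circular proofs are exactly the provably recursive functions of $\PCA$ (Theorem~\ref{thm:positive}).
\end{itemize}
So the additive calculus goes well beyond Ackermann's function, but stays below system $\mathsf T$ however its fixed points are interleaved. Strict positivity, in turn, is a proper restriction on computational strength.

Our upper bounds rest on an idea that Curzi and Leigh \cite{CL26} use to eliminate cuts in ill-founded linear logic. A run of cut elimination explores a set of branches that is \emph{internally closed}: each thread starting at a cut formula is matched by its dual. A derivation is \emph{externally progressing} if every such set carries a good thread starting in the conclusion. Curzi and Leigh build reducibility candidates from this property. They show that a failure of reducibility passes from the conclusion of a rule to a premise, and refute the resulting branch of failures by a descent on ordinals.

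We observe that, when fixed points are strictly positive, the condition on external threads can itself serve as the candidate. No ordinals are then needed, and the invariant becomes logically simple. Along a run of an additive proof it is a Boolean combination of $\Sigma_2$ formulas. In the presence of implication it is $\Pi^1_1$ in the candidates of lower order. Matching lower bounds show that neither estimate can be improved.

\subsection*{Related work}
The machine of Section~\ref{sec:external} is essentially that of \cite{FS13}. The termination proof given there takes suprema of sets of infinite branches, and so does not yield an arithmetical bound. Internally closed sets are credited in \cite{CL26} to earlier work of Afshari and Leigh. Neither \cite{FS13} nor \cite{CL26} classifies the definable functions.

Bounding a circular system by formalising totality, one proof at a time, is the approach of Das \cite{Das21}, of Kuperberg, Pinault and Pous \cite{KPP21}, and of \cite{CD23}. The description of inductive and coinductive data by parity conditions is due to Santocanale \cite{San02b}, and Hyvernat \cite{Hyv} uses it for termination checking. Abel and Altenkirch \cite{AA00} give a predicative normalisation proof for a finitary calculus with interleaved strictly positive types.

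That streams can replace function types in the definition of Ackermann's function is an old observation from the Charity project \cite{CF92}. Our lower bound for the additive calculus pushes it further, using streams that can be handed back after use. The lower bound for the strictly positive calculus is a direct application of known results on tree ordinals \cite{Wai89,SW12}. For that calculus our contribution is the upper bound.

\subsection*{Outline of the paper}
Section~\ref{sec:system} presents the two calculi and their definable maps. Section~\ref{sec:external} proves the upper bound for the additive calculus, and Section~\ref{sec:lower} the matching lower bound. Section~\ref{sec:candidates} treats the strictly positive calculus.

\subsection*{Conventions on arithmetic and fast-growing functions}
$\IS$ is Peano arithmetic with induction restricted to $\Sigma_2$ formulas. It proves induction for every formula built from $\Sigma_2$ formulas by Boolean connectives and bounded quantifiers \cite[Chapter~I.2]{HP93}. For $\ACA$ and $\PCA$ we follow \cite{Sim09}. A function is \emph{provably recursive} in a theory if it is computed by an algorithm that the theory proves to halt on all inputs.

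The fast-growing functions $F_\alpha$, for $\alpha<\omega^\omega$, are given by
\[
F_0(n)=n+1,\qquad F_{\alpha+1}(n)=F_\alpha^{n+1}(n),\qquad F_{\alpha+\omega^{k+1}}(n)=F_{\alpha+\omega^k\cdot(n+1)}(n),
\]
where in the last clause $\alpha$ has the form $\omega^{k+1}\cdot\beta$.

\begin{fact}[{\cite{Rob65,LW70,Par72}; see \cite{FW98}}]\label{fact:mr}
For $f\colon\Nat\to\Nat$ the following are equivalent:
\begin{enumerate}
\item $f$ is multiply recursive in the sense of P\'eter;
\item $f$ is provably recursive in $\IS$;
\item for some $k$, $f(n)$ is computable in time $F_{\omega^k}(n)$ for all large $n$.
\end{enumerate}
\end{fact}

If $f(n)$ is computable in time $B(n)$ for all large $n$, then $f(n)=g(n,B(n))$ for some primitive recursive $g$.

\section{Circular proofs with strictly positive fixed points}\label{sec:system}

We present a single intuitionistic sequent calculus, in the style of \cite{Cla09,CD23}, and obtain the additive calculus as a fragment.

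\subsection{Formulas and threads}

\begin{defn}[Formulas]
\emph{Preformulas} are generated by
\[
\phi,\psi ::= X \mid 0\mid 1\mid \phi+\psi\mid\phi\times\psi\mid\rho\to\phi\mid\mu X\phi\mid\nu X\phi ,
\]
where the \emph{domain} $\rho$ of an implication must be closed. A \emph{formula} is a closed preformula. It is \emph{additive} if it does not contain $\to$.
\end{defn}

We let $\sigma$ range over $\{\mu,\nu\}$, and write $N$ for $\mu X(1+X)$. The relation $\step$ is given by
\[
\phi_0+\phi_1\step\phi_i,\qquad \phi_0\times\phi_1\step\phi_i,\qquad (\rho\to\phi)\step\phi,\qquad \sigma X\phi\step\phi[\sigma X\phi/X].
\]
The \emph{closure} of a finite set of preformulas is obtained by repeatedly applying $\step$ and passing to domains. It is finite, being contained in the Fischer--Ladner closure.

The \emph{order} of a preformula satisfies $\ord(\rho\to\phi)=\max(\ord(\rho)+1,\ord(\phi))$. For the other constructs it is the maximum of the orders of the components, or $0$ if there are none. Since domains are closed, $\step$ never increases the order.

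\begin{defn}[Threads]
A \emph{thread} is an infinite sequence $\phi_0\step\phi_1\step\cdots$. It is well known that one of the formulas occurring infinitely often in a thread is a subformula of all the others, and that it has the form $\sigma X\phi$ (see, e.g., \cite{CL26}). We then speak of a \emph{$\sigma$-thread}.
\end{defn}

Thus the kind of a thread is decided by the unique shortest formula that occurs in it infinitely often.

\subsection{Derivations and progressivity}

The rules are given in Figure~\ref{fig:rules}. Each comes with an equation that expresses its conclusion $u$ in terms of its premise $v$, or premises $v_0,v_1$. The rule $\mathsf{str}$ covers exchange, weakening and contraction.

\begin{figure}[t]
\[
\renewcommand{\arraystretch}{2.3}
\begin{array}{l@{\quad}c@{\qquad}l}
1R&\dfrac{}{\Gamma\vdash 1} & u(\vec x)=*\\
0L&\dfrac{}{\Gamma,0\vdash\psi} & u(\vec x,y)=\mathsf{abort}\,y\\
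{+}R_i&\dfrac{\Gamma\vdash\phi_i}{\Gamma\vdash\phi_0+\phi_1} & u(\vec x)=\iota_i\,v(\vec x)\\
{+}L&\dfrac{\Gamma,\phi_0\vdash\psi\quad\Gamma,\phi_1\vdash\psi}{\Gamma,\phi_0+\phi_1\vdash\psi} & u(\vec x,y)=\case(y;\,z.v_0(\vec x,z);\,z.v_1(\vec x,z))\\
{\times}R&\dfrac{\Gamma\vdash\phi_0\quad\Gamma\vdash\phi_1}{\Gamma\vdash\phi_0\times\phi_1} & u(\vec x)=\langle v_0(\vec x),v_1(\vec x)\rangle\\
{\times}L_i&\dfrac{\Gamma,\phi_i\vdash\psi}{\Gamma,\phi_0\times\phi_1\vdash\psi} & u(\vec x,y)=v(\vec x,\pi_i\,y)\\
\sigma R&\dfrac{\Gamma\vdash\phi[\sigma X\phi/X]}{\Gamma\vdash\sigma X\phi} & u(\vec x)=\inn\,v(\vec x)\\
\sigma L&\dfrac{\Gamma,\phi[\sigma X\phi/X]\vdash\psi}{\Gamma,\sigma X\phi\vdash\psi} & u(\vec x,y)=v(\vec x,\out\,y)\\
\mathsf{cut}&\dfrac{\Gamma\vdash\phi\quad\Delta,\phi\vdash\psi}{\Gamma,\Delta\vdash\psi} & u(\vec x,\vec z)=v_1(\vec z,v_0(\vec x))\\
{\to}R&\dfrac{\Gamma,\rho\vdash\phi}{\Gamma\vdash\rho\to\phi} & u(\vec x)=\lambda y.\,v(\vec x,y)\\
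{\to}L&\dfrac{\Gamma\vdash\rho\quad\Delta,\phi\vdash\psi}{\Gamma,\Delta,\rho\to\phi\vdash\psi} & u(\vec x,\vec z,y)=v_1(\vec z,y\,(v_0(\vec x)))\\
\mathsf{str}&\dfrac{\phi_{h(1)},\dots,\phi_{h(m)}\vdash\psi}{\phi_1,\dots,\phi_n\vdash\psi} & u(x_1,\dots,x_n)=v(x_{h(1)},\dots,x_{h(m)})
\end{array}
\]
\caption{Inference rules and their equations.}\label{fig:rules}
\end{figure}

\begin{defn}[Derivations]
A \emph{circular derivation} is a finite rooted graph in which every vertex is reachable from the root. Each vertex is labelled by a sequent and a rule with that conclusion, and its outgoing edges lead, in order, to the premises. The derivation is \emph{additive} if all its formulas are additive, all its sequents have exactly one formula on the left, and it does not use $\mathsf{str}$.

A \emph{node} is a finite path from the root, and a \emph{branch} is an infinite one. A node \emph{lies over} its last vertex, from which it inherits a sequent and a rule. It is \emph{above} each of its prefixes, itself included.
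\end{defn}

A formula occurrence in a premise is an \emph{ancestor} of the occurrence in the conclusion that it copies or, if it is a minor formula, of the principal formula. Cut formulas, and the domain $\rho$ in ${\to}R$ and ${\to}L$, are not ancestors of anything.

\begin{defn}[Progressivity]
A \emph{trace} along a branch is a sequence of formula occurrences, one at each node from some point on, each an ancestor of the previous one. A trace that is principal infinitely often determines a thread. It is \emph{good} if it lies on the left and determines a $\mu$-thread, or lies on the right and determines a $\nu$-thread. A \emph{circular proof} is a circular derivation in which every branch has a good trace.
\end{defn}

Allowing traces to enter domains, as in \cite{CD23}, would give the same proofs. Each such move lowers the order, so a trace could make only finitely many.

\subsection{Definable maps}

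Every preformula denotes a functor on sets, with $\mu$ and $\nu$ read as initial algebra and final coalgebra \cite{San02b,AAG05}. We write $\sem\phi$ for the set denoted by a formula, and $\inn,\out$ for the mutually inverse structure maps of a fixed point. We identify $\sem N$ with $\Nat$.

\begin{defn}[Definability]
A \emph{solution} of a circular derivation assigns to each vertex $\phi_1,\dots,\phi_n\vdash\psi$ a function $\sem{\phi_1}\times\dots\times\sem{\phi_n}\to\sem\psi$, so that the equations of Figure~\ref{fig:rules} hold. A map $\sem\phi\to\sem\psi$ is \emph{definable} if it is assigned to the root by a solution of a circular proof of $\phi\vdash\psi$. It is \emph{additively definable} if that proof can be taken additive.
\end{defn}

The following is standard (cf.\ \cite{FS13}). For a preformula $F$ with at most $X$ free, we abbreviate $F[\phi/X]$ to $F[\phi]$.

\begin{lem}[Closure]\label{lem:closure}
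The definable maps include identities, projections, injections, the maps into $1$ and out of $0$, and $\inn$ and $\out$. They are closed under composition, pairing, copairing, and the action of every functor $\sem F$. If $a\colon\sem{F[\psi]}\to\sem\psi$ is definable, so is its fold $\sem{\mu XF}\to\sem\psi$. If $c\colon\sem\phi\to\sem{F[\phi]}$ is definable, so is its unfold $\sem\phi\to\sem{\nu XF}$. For additive formulas, the same holds of the additively definable maps.
\end{lem}

\begin{proof}
Let $u$ be a vertex with sequent $\phi\vdash\psi$. We build a derivation $F(u)$ containing a vertex $G[\phi]\vdash G[\psi]$ for each $G$ in the closure of $F$. For $G=X$ this vertex is $u$. For $G=0$ and $G=1$ it is an axiom. Otherwise we apply the left and right rules for the main connective of $G$, starting with ${+}L$, ${\times}R$, $\sigma L$ or ${\to}R$ as appropriate. If $u$ is assigned $f$, the maps $\sem G(f)$ extend to a solution of the new equations.

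A branch of $F(u)$ that never reaches $u$ enters domains only finitely often. After that, its left and right traces are substitution instances of one sequence $G_0\step G_1\step\cdots$. Substitution preserves the subformula relation, so the two threads are of the same kind, and one of the two traces is good. This gives functoriality and, when $X$ is not free in $F$, identities. Projections, injections, $\inn$, $\out$, composition, pairing and copairing each take one further rule.

For the fold, let $\theta=\mu XF$ and let $e$ be a proof defining $a$. Take the cyclic derivation
\[
\dfrac{\dfrac{F(u)\colon F[\theta]\vdash F[\psi]\qquad e\colon F[\psi]\vdash\psi}{F[\theta]\vdash\psi}\ \mathsf{cut}}{u\colon\theta\vdash\psi}\ \mu L .
\]
Assigning the fold of $a$ to $u$ gives a solution. A branch that meets $u$ finitely often ends inside $e$ or inside $F(u)$, and so has a good trace. A branch that meets $u$ infinitely often has a left trace through $\theta$ infinitely often. All formulas on this trace have the form $G[\theta]$ with $X$ free in $G$, so they contain $\theta$, and the trace is good. The unfold is dual.
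\end{proof}

\begin{rem}
Fortier and Santocanale use systems of equations with priorities in place of binders. They prove that each of their proofs has a unique solution, and that the maps obtained are those denoted by arrows of the free $\mu$-bicomplete category \cite{FS13}. Our additive proofs are instances of theirs, and by Lemma~\ref{lem:closure} all those arrows are additively definable. So the two notions agree.
\end{rem}

\section{External progressivity in arithmetic}\label{sec:external}

In this section we fix an additive circular proof $d$ of $N\vdash N$. We show that $\IS$ proves that cut elimination terminates when $d$ is applied to any numeral.

\subsection{Runs}

A \emph{configuration} is a tuple $(a;u_1,\dots,u_m;k)$. Here $u_1,\dots,u_m$ is a non-empty list of nodes in which the succedent of each node is the antecedent of the next. The antecedent of $u_1$ and the succedent of $u_m$ are among $N$, $1+N$ and $1$. The \emph{input} $a$ is an element of the set denoted by the former, and $k\in\Nat$. The configuration is \emph{final} if the succedent of $u_m$ is $1$.

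\begin{defn}[Steps]
There are four kinds of step.
\begin{itemize}
\item \emph{Split.} If $u_i$ is a cut, replace it by its two premises.
\item \emph{Critical.} If $u_i$ is a right rule and $u_{i+1}$ a left rule, replace each by a premise. Where one of them has two premises, take the one selected by the index of the other rule.
\item \emph{Input.} If $u_1$ is $\mu L$, replace it by its premise, and $a$ by $\out\,a$. If $u_1$ is ${+}L$ and $a=\iota_i a'$, replace $u_1$ by its $i$-th premise, and $a$ by $a'$.
\item \emph{Output.} If $u_m$ is $\mu R$ or ${+}R_i$, replace it by its premise. Increase $k$ by one if the rule is ${+}R_1$.
\end{itemize}
\end{defn}

Some step applies to every non-final configuration. Indeed, if no split, input or output step applies, then every $u_i$ is a left or a right rule, $u_1$ is a right rule, and $u_m$ is a left rule. So a right rule is immediately followed by a left rule. Their common principal formula has rules on both sides, so it is neither $0$ nor $1$, and a critical step applies.

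We fix a primitive recursive choice of step. The \emph{run on $n$} starts from $(n;\text{root};0)$ and halts on reaching a final configuration. Its $t$-th configuration is a primitive recursive function of $n$ and $t$.

\begin{lem}[Correctness]\label{lem:correct}
If a solution assigns $f$ to the root, and the run on $n$ halts with counter $k$, then $f(n)=k$.
\end{lem}

\begin{proof}
Put $\|j\|=j$ and $\|\iota_1 j\|=j+1$ for $j\in\Nat$, and $\|\iota_0{*}\|=\|{*}\|=0$. By the equations of Figure~\ref{fig:rules}, no step changes $k+\|u_m(\cdots u_1(a))\|$.
\end{proof}

\subsection{Channels and coherence}

We now name the positions between consecutive nodes of a configuration.

\begin{defn}[Channels]
Each node $u$ has a \emph{left channel} $\ell(u)$ and a \emph{right channel} $r(u)$. The root has channels $\src$ and $\tgt$. A premise of a left or right rule has the same channels as its conclusion. If $u$ is a cut with premises $v_0,v_1$, then
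\[
\ell(v_0)=\ell(u),\qquad r(v_0)=\ell(v_1)=u,\qquad r(v_1)=r(u).
\]
A critical step on $u_i,u_{i+1}$ \emph{acts on} the channel $r(u_i)$, an input step on $\src$, and an output step on $\tgt$. In each case it acts \emph{at} the principal formula.
\end{defn}

In every configuration of a run we have $\ell(u_1)=\src$, $r(u_i)=\ell(u_{i+1})$ and $r(u_m)=\tgt$, and these $m+1$ channels are distinct. Call a node \emph{visited} if it occurs in some configuration. The following properties are verified by $\Sigma_1$ induction on time.
\begin{enumerate}
\item[(R1)] The visited nodes are closed under prefixes, and each is removed at most once. A visited node that is not a cut has at most one visited premise.
\item[(R2)] If $u$ is a cut with premises $v_0,v_1$, then every step acting on the channel $u$ removes both a node above $v_0$ and a node above $v_1$.
\item[(R3)] While a node $u$ is in the configuration, a step acts on $\ell(u)$ exactly if it removes $u$ and $u$ is a left rule. The same holds for $r(u)$ and right rules.
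\end{enumerate}
Property (R2) plays the role of internal closure in \cite{CL26}: a thread starting at a cut formula is explored on both sides of the cut at once.

\begin{defn}[External progressivity along a run]
Fix a run. A node $u$ is \emph{busy} if infinitely many steps remove a node above $u$. A channel $c$ is a \emph{$\sigma$-channel} if $d$ contains a formula $\theta=\sigma X\phi$ such that
\begin{itemize}
\item infinitely many steps act on $c$ at $\theta$, and
\item for every other formula $\theta'$ of $d$ that is no longer than $\theta$, only finitely many steps act on $c$ at $\theta'$.
\end{itemize}
A node $u$ is \emph{externally progressing} if it is not busy, or $\ell(u)$ is a $\mu$-channel, or $r(u)$ is a $\nu$-channel. Otherwise $u$ \emph{fails}.
\end{defn}

No channel is both a $\mu$-channel and a $\nu$-channel. Since $d$ contains finitely many formulas, ``$u$ fails in the run on $n$'' is a Boolean combination of $\Sigma_2$ formulas in $u$ and $n$.

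\subsection{Termination}

\begin{lem}[Local soundness]\label{lem:local}
$\IS$ proves that every failing node has a failing premise.
\end{lem}

\begin{proof}
Let $u$ fail. As $u$ is busy, it is visited and then removed. If it is not a cut, the premise that replaces it is busy and has the same channels, so it fails.

Let $u$ be a cut with premises $v_0,v_1$. At least one of them is busy. Moreover $\ell(v_0)$ is not a $\mu$-channel and $r(v_1)$ is not a $\nu$-channel. There are three cases for the channel $u=r(v_0)=\ell(v_1)$.
\begin{itemize}
\item It is a $\mu$-channel. Then $v_0$ is busy by (R2), and $r(v_0)$ is not a $\nu$-channel. So $v_0$ fails.
\item It is a $\nu$-channel. Symmetrically, $v_1$ fails.
\item It is neither. Then any busy premise fails.\qedhere
\end{itemize}
\end{proof}

Iterating the lemma gives a branch of failures. In general such a branch is too complex to be handled in $\IS$. The next observation makes it recursive.

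\begin{lem}\label{lem:spine}
If a cut belongs to a strongly connected component $K$ of $d$, then at most one of its two outgoing edges stays in $K$.
\end{lem}

\begin{proof}
Otherwise some branch takes both edges infinitely often. In an additive derivation, a left trace cannot continue into the second premise of a cut, and a right trace cannot continue into the first. So this branch has no trace.
\end{proof}

\begin{prop}[Soundness]\label{prop:nofail}
$\IS$ proves that, for all $n$, no node fails in the run on $n$.
\end{prop}

\begin{proof}
We treat the strongly connected components of $d$ one at a time, by induction in the metatheory. Let $K$ be a component. We may assume $\IS$ proves that no failing node lies over another component reachable from $K$. We reason in $\IS$, and suppose that a node $u$ over $K$ fails.

For every $j$ there is a failing node of length $|u|+j$ that is above $u$ and lies over $K$. This follows by induction on $j$, using Lemma~\ref{lem:local} and the assumption on the other components. The induction is available because there are boundedly many nodes of each length, so the statement is built from $\Sigma_2$ formulas by Boolean connectives and a bounded quantifier.

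Failing nodes are visited. By (R1) and Lemma~\ref{lem:spine}, at most one visited node of each length is above $u$ and lies over $K$. Hence these nodes form a branch $\mathfrak b$, which can be computed by searching the run, and all its nodes from $u$ on fail.

Let $E$ be the set of edges of $d$ that $\mathfrak b$ takes infinitely often. Since $d$ is a fixed finite graph, we may argue by cases on $E$. From some node $w$ above $u$ on, $\mathfrak b$ takes only edges of $E$. So $E$ is non-empty and strongly connected.

In the metatheory, choose a branch of $d$ that takes exactly the edges of $E$ infinitely often. It has a good trace. Suppose this trace is on the left, the other case being symmetric. Then $E$ has two properties, both of which are finite facts about $d$:
\begin{itemize}
\item no edge of $E$ leads from a cut to its second premise;
\item among the principal formulas of the left rules at which edges of $E$ start, there is a unique shortest one, and it is a $\mu$-formula.
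\end{itemize}
We return to $\IS$. By the first property, all nodes of $\mathfrak b$ from $w$ on have left channel $\ell(w)$. Once $w$ has been visited, every configuration contains one of these nodes. By (R3), the steps that act on $\ell(w)$ from then on are exactly those that remove the left rules along $\mathfrak b$. By the second property, $\ell(w)$ is a $\mu$-channel. This contradicts the failure of $w$.
\end{proof}

\begin{cor}[Upper bound]\label{cor:upper}
$\IS$ proves that the run on $n$ halts for every $n$. Hence every additively definable function $\Nat\to\Nat$ is multiply recursive.
\end{cor}

\begin{proof}
In a run that does not halt, the root is busy. At most $2n+2$ steps act on $\src$, so it is not a $\mu$-channel. Steps act on $\tgt$ only at $N$ and $1+N$, so it is not a $\nu$-channel. Thus the root fails, contrary to Proposition~\ref{prop:nofail}. The second claim follows by Lemma~\ref{lem:correct} and Fact~\ref{fact:mr}.
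\end{proof}

\section{Defining the multiply recursive functions}\label{sec:lower}

Throughout this section formulas are additive and ``definable'' means additively definable. We write $\phi$ for $\sem\phi$, and use Lemma~\ref{lem:closure} freely.

The obstacle to a lower bound is that the calculus has no contexts. A map out of a stream cannot consult it and also keep the original for later. We get round this with streams that return the data they were built from when they are no longer needed.

\subsection{Counters}

Put
\[
N\cdot\phi:=\mu X(\phi+X),\qquad \phi^N:=\nu Y(\phi\times Y).
\]
We identify these with the set of pairs $(n,x)$ and the set of functions $\Nat\to\phi$. An element of $N\cdot(N\cdot\phi)$ is written $(m,n,x)$, and so on. Note that $N\cdot1=N$. The following lemma is essentially known \cite{PR89}.

\begin{lem}\label{lem:counters}
Let $a\colon\phi\to\psi$, $s\colon\psi\to\psi$ and $f\colon N\cdot\phi\to\psi$ be definable. Then so are:
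\begin{enumerate}
\item $\iter(a,s)\colon(n,x)\mapsto s^n(a(x))$, and $N\cdot a\colon(n,x)\mapsto(n,a(x))$;
\item $x\mapsto(0,x)$, $(n,x)\mapsto(n+1,x)$, and all maps that delete, duplicate or permute counters;
\item the evaluation map $N\cdot\psi^N\to\psi$, and the map $\phi\to\psi^N$ sending $x$ to $\lambda n.f(n,x)$;
\item $(\vec n,x)\mapsto(g(\vec n),\vec n,x)$, for every primitive recursive $g$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first map is the fold of the copairing of $a$ and $s$. The second is a functorial action.

(2) The first two maps are $\mathsf z=\inn\circ\iota_0$ and $\mathsf s=\inn\circ\iota_1$. Deletion, duplication and exchange of the outermost counters are
\[
\iter(\id,\id),\qquad \iter(\mathsf z\circ\mathsf z,\ \mathsf s\circ(N\cdot\mathsf s)),\qquad \iter(N\cdot\mathsf z,\ N\cdot\mathsf s).
\]
By (1) they can also be applied under other counters.

(3) Evaluation is $\pi_0\circ\out\circ\iter(\id,\pi_1\circ\out)$. The second map is $\mathsf z$ followed by the unfold of $\langle f,\mathsf s\rangle$.

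(4) We argue by induction on the definition of $g$, for all $\phi$ at once. Initial functions and composition are handled by (2). If $g$ is defined by recursion from $g_0$ and $g_1$, then $g(n,\vec p)$ is obtained by iterating $(i,y,\vec p,x)\mapsto(i+1,g_1(i,y,\vec p),\vec p,x)$ $n$ times from $(0,g_0(\vec p),\vec p,x)$. A copy of $n$ is kept as a further counter.
\end{proof}

\subsection{Servers}

\begin{defn}[Servers]
For a formula $\phi$ put $S(\phi):=\nu Z\,(\phi\times(N\cdot Z)^N)$. Define $\quit\colon S(\phi)\to\phi$ and $\ask\colon N\cdot S(\phi)\to N\cdot S(\phi)$ by
\[
\quit(s)=\pi_0(\out\,s),\qquad \ask(n,s)=\pi_1(\out\,s)(n).
\]
For any $h\colon\Nat\to\Nat$ and $x\in\phi$, let $[h,x]$ be the element of $S(\phi)$ such that
\[
\quit[h,x]=x,\qquad \ask(n,[h,x])=(h(n),[h,x])\quad\text{for all }n.
\]
\end{defn}

The element $[h,x]$ exists and is unique by finality. It answers any number of queries about $h$, and returns $x$ when dismissed. The maps $\quit$ and $\ask$ are definable by Lemma~\ref{lem:counters}(3).

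\begin{lem}\label{lem:srv}
Let $q\colon\chi\to\phi$ and $p\colon N\cdot\chi\to N\cdot\chi$ be definable. There is a definable map $\srv(q,p)\colon\chi\to S(\phi)$ with the following property. If $p(n,y)=(h(n),y)$ for all $n$, then $\srv(q,p)(y)=[h,q(y)]$.
\end{lem}

\begin{proof}
Take the unfold of $y\mapsto\langle q(y),\lambda n.p(n,y)\rangle$. Its value at such a $y$ satisfies the equations that characterise $[h,q(y)]$.
\end{proof}

Say that an operator $\Phi$ on functions $\Nat\to\Nat$ is \emph{implemented} if, for every $\phi$, there is a definable $T_\phi\colon S(\phi)\to S(\phi)$ with $T_\phi[h,x]=[\Phi(h),x]$ for all $h$ and $x$.

\begin{lem}[Iteration and diagonalisation]\label{lem:diag}
\leavevmode
\begin{enumerate}
\item The operator $J(h)(n)=h^{n+1}(n)$ is implemented.
\item If $\Phi$ is implemented, so is $\Phi^*(h)(n)=\Phi^{n+1}(h)(n)$.
\end{enumerate}
\end{lem}

\begin{proof}
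By Lemma~\ref{lem:srv}, an operator $\Psi$ is implemented by $\srv(\quit,p)$ as soon as we have a definable $p$ with $p(n,s)=(\Psi(h)(n),s)$ whenever $s=[h,x]$.

(1) Let $p$ duplicate the counter and then apply $\iter(\ask,\ask)$. So $p(n,s)=\ask^{n+1}(n,s)$, which is $(h^{n+1}(n),s)$ for $s=[h,x]$.

(2) Let $W=\srv(\id,\ask)\colon S(\phi)\to S(S(\phi))$. For $s=[h,x]$ we have $W(s)=[h,s]$. Let $T=T_{S(\phi)}$ implement $\Phi$ at the formula $S(\phi)$. Let $p$ duplicate the counter and then apply, in turn,
\[
N\cdot\iter(T\circ W,T),\qquad \ask,\qquad N\cdot\quit .
\]
For $s=[h,x]$, and with $h'=\Phi^{n+1}(h)$, this computes
\[
(n,s)\mapsto(n,n,s)\mapsto(n,[h',s])\mapsto(h'(n),[h',s])\mapsto(h'(n),s).\qedhere
\]
\end{proof}

\subsection{The characterisation}

\begin{thm}[Additive circular proofs]\label{thm:additive}
A function $\Nat\to\Nat$ is additively definable if and only if it is multiply recursive.
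\end{thm}

\begin{proof}
One direction is Corollary~\ref{cor:upper}. For the other, put $\Phi_0=J$ and $\Phi_{k+1}=\Phi_k^*$. Every $\Phi_k$ is implemented, by Lemma~\ref{lem:diag}. We claim that $\Phi_k(F_\alpha)=F_{\alpha+\omega^k}$ whenever $\alpha$ has the form $\omega^k\cdot\beta$. For $k=0$ this is the definition of $F_{\alpha+1}$. The inductive step is
\[
\Phi_{k+1}(F_\alpha)(n)=\Phi_k^{n+1}(F_\alpha)(n)=F_{\alpha+\omega^k\cdot(n+1)}(n)=F_{\alpha+\omega^{k+1}}(n).
\]
The map $\srv(\id,\mathsf s)\colon1\to S(1)$ sends $*$ to $[F_0,*]$. So there is a definable map $e\colon1\to S(1)$ sending $*$ to $[F_{\omega^k},*]$. Then
\[
F_{\omega^k}=(N\cdot\quit)\circ\ask\circ(N\cdot e)
\]
is definable. By Fact~\ref{fact:mr}, a multiply recursive function has the form $g(n,F_{\omega^k}(n))$ with $g$ primitive recursive. To define it, duplicate $n$, apply $N\cdot F_{\omega^k}$, and use Lemma~\ref{lem:counters}(4) and (2).
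\end{proof}

The theorem also describes the infinite trees that cut elimination can generate. For a finite non-empty alphabet $A$, let $A\cdot\phi$ be the sum of $|A|$ copies of $\phi$, and put $\mathrm{Tree}_A=\nu X(A\cdot(X\times X))$. Its elements are the labellings $t\colon\{0,1\}^*\to A$. We code words and letters by numbers.

\begin{cor}[Definable trees]\label{cor:trees}
A tree $t$ is the value of an additively definable map $1\to\mathrm{Tree}_A$ if and only if it is multiply recursive.
\end{cor}

\begin{proof}
Let $t$ be multiply recursive. By Theorem~\ref{thm:additive} and Lemma~\ref{lem:counters}, the map $w\mapsto(t(w),w)$ is definable. A finite case distinction on the first counter gives a definable map $N\to A\cdot(N\times N)$, which sends $w$ to $\langle w0,w1\rangle$ in the summand $t(w)$. Its unfold sends the empty word to $t$.

Conversely, let $t$ be definable. The two maps that take a tree to its immediate subtrees are definable. By Lemma~\ref{lem:counters}(4) and a case distinction, so is a map on $N\cdot\mathrm{Tree}_A$ that sends $(iw,s)$ to $(w,s_i)$, where $s_i$ is the $i$-th immediate subtree of $s$. Iterate it $|w|$ times from $(w,t)$, and read the label at the root. This defines $w\mapsto t(w)$, which is therefore multiply recursive.
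\end{proof}

\begin{rem}
The induction in the metatheory in Proposition~\ref{prop:nofail} cannot be avoided. Being an additive circular proof is a primitive recursive property. If $\IS$ proved that all runs of all such proofs halt, then by Theorem~\ref{thm:additive} some multiply recursive function would enumerate all unary multiply recursive functions. This is impossible by diagonalisation.
\end{rem}

\section{Reducibility candidates for strictly positive fixed points}\label{sec:candidates}

We now allow contexts and implication. Arguments can be copied, so it is no longer enough to follow one channel on each side of a node. We turn the condition on external threads into a reducibility candidate instead. Fix a circular proof $d$, and let $\mathcal F$ be the closure of its set of formulas.

\subsection{Programs and candidates}

We read the equations of Figure~\ref{fig:rules} as a program. \emph{Terms} are built from variables and the vertices of $d$ by the constructs that appear in those equations, and are typed in the evident way. The reduction $\mapsto$ rewrites $u(\vec t\,)$ to the right-hand side of its equation, and has the further rules
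\begin{gather*}
(\lambda y.t)\,s\mapsto t[s/y],\qquad \pi_i\langle t_0,t_1\rangle\mapsto t_i,\qquad \out(\inn\,t)\mapsto t,\\
\case(\iota_i t;\,z.s_0;\,z.s_1)\mapsto s_i[t/z].
\end{gather*}
It applies in the contexts $C::=[\,]\mid C\,s\mid\pi_i\,C\mid\out\,C\mid\case(C;\,z.s_0;\,z.s_1)$, and is deterministic. Any solution of $d$ gives a denotation to all terms, and reduction preserves it.

\begin{defn}[Candidates]
We define the set $\Red_\phi$ of \emph{reducible} closed terms of type $\phi$ by induction on $\ord(\phi)$. The \emph{observations} are the following transitions between typed closed terms:
\[
\begin{array}{lcll}
t:\phi_0\times\phi_1&\xrightarrow{\,i\,}&\pi_i\,t:\phi_i,\\
t:\phi_0+\phi_1&\xrightarrow{\,i\,}&s:\phi_i&\text{if }t\mapsto^*\iota_i\,s,\\
t:\sigma X\phi&\xrightarrow{\,\bullet\,}&\out\,t:\phi[\sigma X\phi/X],\\
t:\rho\to\phi&\xrightarrow{\,a\,}&t\,a:\phi&\text{if }a\in\Red_\rho.
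\end{array}
\]
We call $t:\phi$ \emph{stuck} if $\phi=0$, or if $\phi$ is a sum and $t$ does not reduce to an injection. A sequence of labels \emph{refutes} $t:\phi$ if it labels a sequence of observations from $t:\phi$ that either is finite and ends in a stuck term, or is infinite and has types forming a $\mu$-thread. The term $t$ is reducible if no sequence refutes it.
\end{defn}

The definition is legitimate because observations do not increase the order, and a domain has lower order than its implication. This is where strict positivity is used. As in \cite{CL26}, the candidate is an orthogonal: it consists of the terms that pass every test.

\begin{lem}\label{lem:red}
$\PCA$ proves that the sets $\Red_\phi$ exist for $\phi\in\mathcal F$, and that:
\begin{enumerate}
\item there is a sequence of sets giving a refutation of each non-reducible term with type in $\mathcal F$;
\item reducible terms are not stuck, and observations lead from reducible terms to reducible terms;
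\item if $t\mapsto t'$, then $t$ and $t'$ have the same refutations.
\end{enumerate}
\end{lem}

\begin{proof}
Being a refutation of $t:\phi$ is arithmetical in the sets $\Red_\rho$ with $\rho\in\mathcal F$ of lower order. So finitely many applications of $\Pi^1_1$ comprehension give all the $\Red_\phi$. Item (1) is then an instance of $\Sigma^1_1$ choice, which is provable in $\PCA$ \cite{Sim09}.

For (2), the empty sequence refutes a stuck term, and a refutation of the target of an observation extends to a refutation of its source.

For (3), follow the same labels from $t$ and from $t'$. Until the first sum type, the terms reached are $C[t]$ and $C[t']$ for a context $C$, and $C[t]\mapsto C[t']$. At a sum type, by determinism, these reduce to the same injection or are both stuck.
\end{proof}

\subsection{Soundness}

A \emph{counterexample} at a vertex $u$ with sequent $\phi_1,\dots,\phi_n\vdash\psi$ is a pair $(\vec a,p)$, where $a_i\in\Red_{\phi_i}$ for all $i$ and $p$ refutes $u(\vec a):\psi$.

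\begin{lem}[Local soundness]\label{lem:local2}
$\PCA$ proves the following. For every counterexample $(\vec a,p)$ at $u$ there is a counterexample $(\vec b,q)$ at a premise $v$ of $u$ such that:
\begin{enumerate}
\item[(L)] Suppose the $j$-th left formula of $v$ is an ancestor of the $i$-th left formula of $u$. If the latter is principal, an observation leads from $a_i$ to $b_j$. Otherwise $b_j=a_i$.
\item[(R)] Suppose the right formula of $v$ is an ancestor of that of $u$. If the latter is principal, the first observation of $p$ leads to the right formula of $v$, and $q$ is the tail of $p$. Otherwise $q=p$.
\end{enumerate}
In the remaining case, where the right formula of $v$ is not an ancestor, $q$ is the refutation given by Lemma~\ref{lem:red}(1).
\end{lem}

\begin{proof}
We go through the rules, using Lemma~\ref{lem:red}(2) and (3) throughout.
\begin{itemize}
\item $1R$ and $0L$. There is no counterexample, as nothing refutes a term of type $1$, and $\Red_0$ is empty.
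\item The other right rules. The term $u(\vec a)$ is not stuck, so $p$ has a first label. For ${+}R_i$ and $\sigma R$, the term observed reduces, in zero or more steps, to $v(\vec a)$. For ${\times}R$ the label is some $i$, and the term observed reduces to $v_i(\vec a)$. For ${\to}R$ the label is a reducible term $a$, and the term observed reduces to $v(\vec a,a)$. In each case the tail of $p$ refutes the result.
\item ${\times}L_i$, $\sigma L$ and $\mathsf{str}$. Here $u(\vec a)\mapsto v(\vec b)$, where each $b_j$ is one of the $\vec a$ or is observed from the principal argument. So $\vec b$ is reducible, and we keep $p$.
\item ${+}L$. The principal argument is not stuck, so it reduces to some $\iota_i s$, and $s$ is reducible. Then $u(\vec a)$ reduces to $v_i$ applied to the side arguments and $s$. We keep $p$.
\item $\mathsf{cut}$ and ${\to}L$. Let $s$ be $v_0$ applied to the arguments for $\Gamma$. If $s$ is not reducible, pass to $v_0$ with the chosen refutation of $s$. Otherwise pass to $v_1$ and keep $p$. For a cut the new argument is $s$. For ${\to}L$ it is $a\,s$, which is observed from the principal argument $a$.\qedhere
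\end{itemize}
\end{proof}

\begin{prop}[Soundness]\label{prop:sound2}
$\PCA$ proves that there is no counterexample at the root of $d$.
\end{prop}

\begin{proof}
First, $\ACA$ proves that $d$ is progressing. The branches of $d$, and those with a good trace, are recognised by B\"uchi automata, and $\ACA$ proves the correctness of complementation and of the emptiness test for such automata \cite{KMPS19}. So progressivity of $d$ is provably equivalent to a decidable statement, which is true.

Now reason in $\PCA$, and suppose there is a counterexample at the root. We may assume that its refutation is the one given by Lemma~\ref{lem:red}(1). Apply Lemma~\ref{lem:local2} repeatedly. Every refutation that arises is a tail of a chosen one, so every counterexample that arises is coded by a number. The passage from one code to the next is arithmetical in the sets of Lemma~\ref{lem:red}. Primitive recursion therefore gives a branch of $d$ with a counterexample at each node, satisfying (L) and (R). This branch has a good trace.

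Suppose the trace is on the left. By (L), the arguments along it form an infinite sequence of observations from a reducible term. Their types form a $\mu$-thread, so this term is refuted, a contradiction.

Suppose the trace is on the right, and let $p$ be the refutation at its first node. By (R), $p$ is infinite and its types form the thread of the trace, which is a $\nu$-thread. But the types of an infinite refutation form a $\mu$-thread, again a contradiction.
\end{proof}

\begin{cor}[Upper bound]\label{cor:upper2}
Every definable function $\Nat\to\Nat$ is provably recursive in $\PCA$.
\end{cor}

\begin{proof}
Let $d$ be a circular proof of $N\vdash N$ with root $u$. Put $\underline0=\inn(\iota_0{*})$ and $\underline{n+1}=\inn(\iota_1\underline n)$. From a term of type $N$ there is just one maximal sequence of observations. For $\underline n$ it ends at type $1$, so $\underline n$ is reducible.

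By Proposition~\ref{prop:sound2}, $\PCA$ proves that $u(\underline n)$ is reducible for all $n$. Its sequence of observations is then not stuck. It is also finite, since the only thread from $N$ is a $\mu$-thread. So it reaches type $1$, and the algorithm that follows it and counts the labels $1$ provably halts. Reduction preserves denotations, so this count is $f(n)$ for any solution that assigns $f$ to $u$.
\end{proof}

\subsection{Tree ordinals}

For the converse we use the classes of tree ordinals
\[
\Omega_k:=\mu X\Big(1+X+\sum_{i<k}(\Omega_i\to X)\Big),
\]
whose constructors are written $0$, $\alpha+1$ and $\sup_{\xi\in\Omega_i}\alpha_\xi$. So $\Omega_0=N$. The inclusions $\Omega_i\to\Omega_k$ for $i<k$ are folds, and $\omega_i:=\sup_{\xi\in\Omega_i}\xi$. For $\alpha\in\Omega_{k+1}$, the function $\varphi^{(k)}_\alpha\colon\Omega_k\to\Omega_k$ is given by
\[
\varphi^{(k)}_\alpha(\beta)=
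\begin{cases}
\beta+1&\text{if }\alpha=0,\\
\varphi^{(k)}_\gamma(\varphi^{(k)}_\gamma(\beta))&\text{if }\alpha=\gamma+1,\\
\sup_{\xi\in\Omega_i}\varphi^{(k)}_{\alpha_\xi}(\beta)&\text{if }\alpha=\sup_{\xi\in\Omega_i}\alpha_\xi\text{ with }i<k,\\
\varphi^{(k)}_{\alpha_\beta}(\beta)&\text{if }\alpha=\sup_{\xi\in\Omega_k}\alpha_\xi.
\end{cases}
\]

\begin{fact}[{\cite{Wai89}, \cite[Chapter~5]{SW12}}]\label{fact:trees}
Let $f\colon\Nat\to\Nat$ be provably recursive in $\PCA$. There is a $\tau\in\Omega_1$, given by a finite term in $0$, successor, the $\omega_i$ and the $\varphi^{(k)}$, such that $f(n)$ is computable in time $\varphi^{(0)}_\tau(n)$ for all large $n$.
\end{fact}

\begin{thm}[Strictly positive circular proofs]\label{thm:positive}
A function $\Nat\to\Nat$ is definable if and only if it is provably recursive in $\PCA$.
\end{thm}

\begin{proof}
One direction is Corollary~\ref{cor:upper2}. For the other, the usual translation of natural deduction into the sequent calculus shows that any simply typed $\lambda$-term over definable maps is definable. The map $\alpha\mapsto\varphi^{(k)}_\alpha$ is the fold of an algebra on $\Omega_k\to\Omega_k$, and the four clauses above give this algebra by such a term. So it is definable by Lemma~\ref{lem:closure}, as are the inclusions and the $\omega_i$. Hence $\varphi^{(0)}_\tau$ is definable for every $\tau$ as in Fact~\ref{fact:trees}. Finally $f(n)=g(n,\varphi^{(0)}_\tau(n))$ with $g$ primitive recursive, and we conclude by Lemma~\ref{lem:counters}.
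\end{proof}

The lower bound uses only least fixed points and their iterators. So, under strict positivity, greatest fixed points, interleaving and circularity add no new functions $\Nat\to\Nat$. By contrast, $\PPCA$ proves the $1$-consistency of $\PCA$, so the positive fixed points of \cite{CD23} do add new functions.

\section{Conclusions and future work}

We have determined the number-theoretic functions definable in two calculi of circular proofs: the multiply recursive functions for the additive calculus, and the provably recursive functions of $\PCA$ for the strictly positive one. In each case the upper bound comes from expressing external progressivity by a formula of low complexity and propagating its failure along a branch.

Between the two lies the calculus with contexts but without implication, whose finitary version is close to first-order Charity. Its candidates are $\Pi^1_1$ without parameters, but Lemma~\ref{lem:spine} fails for it, and we do not know its exact strength. It would also be interesting to refine Theorem~\ref{thm:additive} by relating the levels $F_{\omega^k}$ to the nesting depth of fixed points in cut formulas.

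\begin{thebibliography}{KMPS19}

\bibitem[AA00]{AA00} A.~Abel and T.~Altenkirch. A predicative strong normalisation proof for a $\lambda$-calculus with interleaving inductive types. In \emph{TYPES'99}, LNCS 1956, 2000.

\bibitem[AAG05]{AAG05} M.~Abbott, T.~Altenkirch and N.~Ghani. Containers: constructing strictly positive types. \emph{Theoret. Comput. Sci.} 342, 2005.

\bibitem[BDS16]{BDS16} D.~Baelde, A.~Doumane and A.~Saurin. Infinitary proof theory: the multiplicative additive case. In \emph{CSL}, 2016.

\bibitem[BS11]{BS11} J.~Brotherston and A.~Simpson. Sequent calculi for induction and infinite descent. \emph{J. Logic Comput.} 21(6), 2011.

\bibitem[CD23]{CD23} G.~Curzi and A.~Das. Computational expressivity of (circular) proofs with fixed points. In \emph{LICS}, 2023.

\bibitem[CF92]{CF92} R.~Cockett and T.~Fukushima. About Charity. Technical report, University of Calgary, 1992.

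\bibitem[CL26]{CL26} G.~Curzi and G.~E. Leigh. Making progress: reducibility candidates and cut elimination in the ill-founded realm. arXiv:2602.01299, 2026.

\bibitem[Cla09]{Cla09} P.~Clairambault. Least and greatest fixpoints in game semantics. In \emph{FoSSaCS}, 2009.

\bibitem[Das21]{Das21} A.~Das. On the logical strength of confluence and normalisation for cyclic proofs. In \emph{FSCD}, 2021.

\bibitem[For14]{For14} J.~Fortier. \emph{Puissance expressive des preuves circulaires}. PhD thesis, Universit\'e du Qu\'ebec \`a Montr\'eal and Aix-Marseille Universit\'e, 2014.

\bibitem[FS13]{FS13} J.~Fortier and L.~Santocanale. Cuts for circular proofs: semantics and cut-elimination. In \emph{CSL}, 2013.

\bibitem[FW98]{FW98} M.~Fairtlough and S.~S. Wainer. Hierarchies of provably recursive functions. In \emph{Handbook of Proof Theory}, Elsevier, 1998.

\bibitem[HP93]{HP93} P.~H\'ajek and P.~Pudl\'ak. \emph{Metamathematics of First-Order Arithmetic}. Springer, 1993.

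\bibitem[Hyv19]{Hyv} P.~Hyvernat. The size-change principle for mixed inductive and coinductive types. arXiv preprint, 2019.

\bibitem[KMPS19]{KMPS19} L.~Ko{\l}odziejczyk, H.~Michalewski, C.~Pradic and M.~Skrzypczak. The logical strength of B\"uchi's decidability theorem. \emph{Log. Methods Comput. Sci.} 15(2), 2019.

\bibitem[KPP21]{KPP21} D.~Kuperberg, L.~Pinault and D.~Pous. Cyclic proofs, system T, and the power of contraction. \emph{Proc. ACM Program. Lang.} 5 (POPL), 2021.

\bibitem[LW70]{LW70} M.~H. L\"ob and S.~S. Wainer. Hierarchies of number-theoretic functions I, II. \emph{Arch. Math. Logik Grundlag.} 13, 1970.

\bibitem[Par72]{Par72} C.~Parsons. On $n$-quantifier induction. \emph{J. Symbolic Logic} 37, 1972.

\bibitem[PR89]{PR89} R.~Par\'e and L.~Rom\'an. Monoidal categories with natural numbers object. \emph{Studia Logica} 48, 1989.

\bibitem[Rob65]{Rob65} J.~W. Robbin. \emph{Subrecursive Hierarchies}. PhD thesis, Princeton University, 1965.

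\bibitem[San02a]{San02a} L.~Santocanale. A calculus of circular proofs and its categorical semantics. In \emph{FoSSaCS}, 2002.

\bibitem[San02b]{San02b} L.~Santocanale. $\mu$-bicomplete categories and parity games. \emph{RAIRO Theor. Inform. Appl.} 36, 2002.

\bibitem[Sim09]{Sim09} S.~G. Simpson. \emph{Subsystems of Second Order Arithmetic}. Second edition, Cambridge University Press, 2009.

\bibitem[SW12]{SW12} H.~Schwichtenberg and S.~S. Wainer. \emph{Proofs and Computations}. Cambridge University Press, 2012.

\bibitem[Wai89]{Wai89} S.~S. Wainer. Slow growing versus fast growing. \emph{J. Symbolic Logic} 54, 1989.

\end{thebibliography}

\end{document}
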